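\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\q{\mathbf{q}}
\def\tq{\widetilde{\mathbf{q}}}
\def\cW{\mathcal{W}}
\def\cR{\mathcal{R}}

\title{Universality of the perimeter exponent of\\ $O(n)$ loop-decorated planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotics of the partition function of non-generic critical $O(n)$ loop-decorated planar maps, for every $n$ and arbitrary local weights. The loops need not be rigid, the maps need not be bipartite, and the unvisited faces may have unbounded degrees. For bounded degrees, this proves the perimeter exponents predicted by Borot, Bouttier and Guitter. The proof uses positivity in place of an exact solution. We also construct the dense and dilute critical points of non-rigid bipartite models.
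\end{abstract}

\section{Introduction}
\subsection{$O(n)$ loop-decorated planar maps and their gaskets}
The critical exponents of the $O(n)$ loop model on random planar maps are expected to be insensitive to the local rules of the model. They have been computed when these rules make the model exactly solvable, starting with \cite{Kos89,EK95}. Recently, Kammerer \cite{Kam24} treated rigid loops on bipartite maps at $n=2$, with arbitrary weights on the unvisited faces. The purpose of this paper is to remove the three restrictions: rigidity, bipartiteness and $n=2$.

We use the model with local face weights of \cite[Section 2.2]{BBG12b}. Maps are finite, planar and rooted, and their faces may have any degree. The perimeter of a map is the degree of its root face. A loop configuration is a set of disjoint simple cycles of the dual map avoiding the root face. When a loop visits a face, the uncrossed sides of that face form two arcs, of lengths $i,j\ge0$ say, and the face gets a weight $h_{i,j}=h_{j,i}\ge0$. An unvisited non-root face of degree $k$ gets a weight $\tilde q_k\ge0$, and each loop gets a weight $n>0$. We assume throughout that
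$$P(x,y)=\sum_{i,j\ge0}h_{i,j}x^iy^j$$
is a non-zero polynomial with $P(0,0)=0$. Rigid loops correspond to $P=hxy$, loops on triangles to $P=h(x+y)$, and general loops on quadrangles to $P=h_1xy+h_2(x^2+y^2)$. Let $F^{(\ell)}$ be the total weight of loop-decorated maps of perimeter $\ell$. The model $(\tq,P,n)$ is admissible if all the $F^{(\ell)}$ are finite.

For a non-negative sequence $\q=(q_k)_{k\ge1}$, let $W^{(\ell)}$ be the total weight of undecorated maps of perimeter $\ell$, with a weight $q_k$ per non-root face of degree $k$, and $W^{(0)}=1$. We call $\q$ admissible if all the $W^{(\ell)}$ are finite. Unlike in \cite{Kam24}, our indices are degrees and not half-degrees. The gasket of a loop-decorated map is the part that lies outside all the loops. By \cite[Section 2.2]{BBG12b}, the gasket of an admissible model is a Boltzmann map whose weight sequence $\q$ satisfies $W^{(\ell)}=F^{(\ell)}$ and
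\begin{equation}\label{fixed}
q_k=\tilde q_k+nk\sum_{\ell\ge0}B_{k,\ell}W^{(\ell)}\quad(k\ge1),\qquad\text{where}\quad \sum_{k,\ell\ge0}B_{k,\ell}x^ky^\ell=-\log(1-P(x,y)).
\end{equation}
Here $kB_{k,\ell}$ is the weight of the rooted rings of faces with outer length $k$ and inner length $\ell$. We call \emph{solution} any admissible $\q$ satisfying \eqref{fixed}. A solution has infinite support, since $h_{i,j}>0$ implies $B_{2mi,2mj}>0$ for all $m\ge1$.

Set $d=2$ if $q_k=0$ for all odd $k$ (the bipartite case), and $d=1$ otherwise. Then $W^{(\ell)}>0$ exactly when $d$ divides $\ell$, and \emph{all asymptotics in $\ell$ are taken along multiples of $d$}. We shall see that $\gamma=\lim(W^{(\ell)})^{1/\ell}$ exists and that $P(\gamma,\gamma)\le1$. The solution is \emph{non-generic critical} if $P(\gamma,\gamma)=1$. For rigid loops this is the definition of \cite{B18,Kam24}. Finally, let
$$p=\gcd\{i:\ h_{i,j}>0\text{ for some }j\},\qquad n_*=n\gcd(p,d).$$
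Thus $n_*=n$, unless the maps are bipartite and every visited face has two even arcs, in which case $n_*=2n$. This doubling was observed in the twisting loop model of \cite{BBG12b}. When $n_*\le2$, we put
$$b=\frac1\pi\arccos\frac{n_*}{2}\in[0,1/2).$$

\subsection{Main results}
Our first result lists the possible behaviours when the face degrees are bounded. The letter $C$ stands for a positive constant depending on the model.

\begin{theorem}\label{th bounded}
Let $\q$ be a solution, with $\tq$ finitely supported. Then $P(\gamma,\gamma)\le1$.
\begin{itemize}
\item If $P(\gamma,\gamma)<1$, then $W^{(\ell)}\sim C\gamma^\ell\ell^{-a}$ with $a\in\{3/2,5/2\}$.
\item If $P(\gamma,\gamma)=1$, then $n_*\le2$. When $n_*<2$,
$$W^{(\ell)}\sim C\gamma^\ell\ell^{-a}\qquad\text{with}\quad a\in\{2-b,2+b\}.$$
When $n_*=2$, either $W^{(\ell)}\sim C\gamma^\ell\ell^{-2}\log\ell$ or $W^{(\ell)}\sim C\gamma^\ell\ell^{-2}$.
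\end{itemize}
\end{theorem}

The second point follows from a classification which assumes nothing on $\tq$. Set $\eta_k=\frac d2k\gamma^k\tilde q_k$ and
\begin{align*}
\Lambda(\ell)&=\ell^b,& G(k,\ell)&=\frac{\sinh((1-b)\log(\ell/k))}{\pi\sin(\pi b)\sinh(\log(\ell/k))}&&\text{if }b>0,\\
\Lambda(\ell)&=\log\ell,& G(k,\ell)&=\frac{2}{\pi^2}\log(k\wedge\ell)&&\text{if }b=0,
\end{align*}
the first expression of $G$ being extended by continuity to $k=\ell$.

\begin{theorem}\label{th general}
Let $\q$ be a non-generic critical solution. Then $n_*\le2$, $\sum_kk^{-b}\eta_k<\infty$, and exactly one of the following holds.
\begin{itemize}
\item \emph{Dense case:} $W^{(\ell)}\sim C\gamma^\ell\ell^{-2}\Lambda(\ell)$.
\item \emph{Dilute case:} $\sum_k\Lambda(k)\eta_k<\infty$ and $W^{(\ell)}\sim C\gamma^\ell\ell^{-2-b}$.
\item \emph{Intermediate case:} $\sum_k\Lambda(k)\eta_k=\infty$ and
$$W^{(\ell)}\sim\frac{\gamma^\ell}{\ell^2}L(\ell),\qquad\text{where}\quad L(\ell)=\sum_{k\ge1}\eta_kG(k,\ell).$$
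In this case $\ell^bL(\ell)\to\infty$ and $L(\ell)=o(\Lambda(\ell))$.
\end{itemize}
\end{theorem}

When $b=0$, the function $L$ is slowly varying because $\sum\eta_k<\infty$. So the special case $P=hxy$, $d=2$, $n=2$ contains Theorem 1.1 of \cite{Kam24}, together with a simple equivalent for the slowly varying function which appears there.

One would also like to know that these critical points exist. In the bipartite case we show that they do when $n$ is small, and for all $n\le2$ in a family of non-rigid quadrangulations. We also show that existence for all $n_*\le2$ is false in general.

\begin{theorem}\label{th existence}
Let $P_0$ be a polynomial as above, whose monomials have even total degree, with $P_0(1,1)=1$. Consider the models with $P(x,y)=P_0(tx,ty)$, $t>0$, and $\tq$ supported on even integers.
\begin{enumerate}
\item There exists $n_0>0$ such that the following holds for $n\le n_0$. The pairs $(g,t)$ for which the model with $\tilde q_k=g\mathbf 1_{k=4}$ is admissible and non-generic critical form an arc $(g_\theta,t_\theta)_{\theta\in[0,1]}$. The quantities $t_\theta^{-2}$ and $g_\theta t_\theta^{-4}$ are affine in $\theta$, and $g_0=0<g_1$. The model is dense for $\theta<1$ and dilute for $\theta=1$. Moreover, the intermediate case occurs for some $t$ and some $\tq$.
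\item Let $P_0=h_1xy+h_2(x^2+y^2)$. If $h_2\le h_1$, one can take $n_0=2$. On the other hand, if $n>1$ and $h_1/h_2$ is small enough in terms of $n$, then no choice of $t$ and $\tq$ is non-generic critical.
\end{enumerate}
\end{theorem}

We do not determine the optimal $n_0$, and we do not address existence in the non-bipartite case.

\subsection{Applications and connections with other works}
The exponents $2\pm b$ were obtained for non-rigid loops by Borot, Bouttier and Guitter \cite[Sections 4.2 and 7]{BBG12} under the assumption that $W^{(\ell)}$ has a pure power-law correction. Theorem \ref{th bounded} removes this assumption. The same authors solved the rigid model in \cite{BBG12}, and in \cite{BBG12b} the models whose ring generating function has a single pole. The latter class does not contain the quadrangulations with generic $h_1,h_2>0$.

For rigid loops with bounded degrees and $n<2$, the phase diagram was made rigorous by Budd and Chen \cite{B18}. The case $n=2$ is treated in \cite{Kam24} and, for quadrangulations, in \cite{AdSH24}. For loops on triangles we refer to \cite{Kor21}, and to \cite{BDS25,DHPW25} for the exact partition function of fully packed triangulations with $n<2$ and $n=2$ respectively. To our knowledge, the asymptotics had not been proved in any model outside these solvable families.

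In the bipartite case, an equivalent $W^{(\ell)}\sim C\gamma^\ell\ell^{-a}$ with $a\in(3/2,5/2)$ says that the gasket is an $(a-1/2)$-stable map \cite[Proposition 5.10]{Cur23}. See \cite{CR20} for the version with a slowly varying factor. The theory of these maps, developed in particular in \cite{LGM11,CMR25}, therefore applies to the gaskets of non-rigid models.

Like \cite{Kam24}, we start from the Wiener--Hopf factorisation behind the peeling process of \cite{B16}. We do not try to solve \eqref{fixed}. We show that it implies an approximate convolution equation with a positive kernel, which is an asymptotic counterpart of the integral equations of \cite[Section 5]{BBG12}. Deducing a power law from such an equation is a Mercerian problem in the sense of Drasin and Shea \cite[Chapter 5]{BGT87}. Since we need exact equivalents in the presence of a source term, we give a direct argument, which reduces the equation to a second-order differential equation.

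\subsection{Outline}
Section \ref{sec tools} contains two estimates, one on Boltzmann maps and one on rings. Theorems \ref{th bounded} and \ref{th general} are proved in Section \ref{sec proofs}, and Theorem \ref{th existence} in Section \ref{sec weights}. Implicit constants may depend on the model but on nothing else.

\section{Wiener--Hopf factorisation and ring weights}\label{sec tools}
Let $\q$ be admissible with infinite support. Let $W_\bullet^{(\ell)}$ be the partition function of maps with a marked vertex. We use the following facts from \cite[Section 3.1]{B16}. If $W^{(2)}_\bullet<\infty$, there exist $\gamma>0$ and $r\in[-1,1)$, with $r=-1$ if and only if $d=2$, such that $D_\ell=\gamma^{-\ell}W_\bullet^{(\ell)}$ satisfies
$$D(z):=\sum_{\ell\ge0}D_\ell z^{-\ell-1}=\frac1{\sqrt{(z-1)(z-r)}}.$$
Moreover, with $w_\ell=\gamma^{-\ell}W^{(\ell)}\le D_\ell\le1$ and $\bar q_k=\gamma^kq_k$, the loop equation reads
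\begin{equation}\label{loop}
\gamma^2D_\ell=\sum_{k\ge1}\bar q_kD_{\ell+k-2}+2\sum_{i+j=\ell-2}w_iD_j\qquad(\ell\ge1).
\end{equation}
The condition $W_\bullet^{(2)}<\infty$ is automatic. Indeed, by Euler's formula, the weights $u^{k/2-1}q_k$ amount to a weight $u$ per vertex, so they satisfy this condition for $u<1$. Letting $\ell\to\infty$ in \eqref{loop} for these weights gives $u^{k/2-1}q_k\gamma(u)^{k-2}\le1$ for all $k$. Hence $\gamma(u)$ stays bounded as $u\uparrow1$, and so does $W^{(2)}_\bullet(u)\le\gamma(u)^2$.

\begin{lemma}\label{lem WH}
We have $\sum_k\sqrt k\,\bar q_k<\infty$, and there exists $\sigma\ge0$ such that the function
\begin{equation}\label{def v}
v(x)=\sigma+\frac d{2\pi}\sum_{k\ge1}\frac{k^{3/2}\bar q_k}{x+k}\qquad(x\ge0)
\end{equation}
satisfies, for all positive multiples $\ell$ of $d$,
\begin{equation}\label{w and v}
\ell^{3/2}w_\ell\asymp v(\ell),\qquad \ell^{3/2}w_\ell=v(\ell)+O\Big(\frac{v(\ell)}\ell+\sum_{k\ge1}\frac{k\bar q_k}{\ell+k}\Big).
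\end{equation}
If $\sum_kk^{3/2}\bar q_k<\infty$, then $w_\ell\sim C\ell^{-3/2}$ or $w_\ell\sim C\ell^{-5/2}$.
\end{lemma}

In particular $w_\ell\ge c\,\ell^{-5/2}$ for some $c>0$, so that $\gamma$ is the growth rate of the introduction.

\begin{proof}
We have $D_\ell=\frac1\pi\int_r^1x^\ell((1-x)(x-r))^{-1/2}dx$ and
$$\frac1{D(z)}=z-\frac{1+r}2-2\sum_{\ell\ge0}E_\ell z^{-\ell-1},\qquad E_\ell=\frac1{2\pi}\int_r^1x^\ell\sqrt{(1-x)(x-r)}\,dx.$$
Both $D_\ell$ and $E_\ell$ are positive if $d\mid\ell$, and vanish otherwise. By Laplace's method,
$$D_\ell=dc_D\ell^{-1/2}+O(\ell^{-3/2}),\qquad E_\ell=dc_E\ell^{-3/2}+c'\ell^{-5/2}+O(\ell^{-7/2}),$$
where $c_D=(\pi(1-r))^{-1/2}$ and $c_Dc_E=1/(4\pi)$. Summing the resulting estimate of $E_\ell-E_{\ell+d}$, we get, uniformly in $i\in d\Z_{\ge0}$,
\begin{equation}\label{ratio}
1-E_{\ell+i}/E_\ell=\psi_\ell(i)(1+O(1/\ell)),\qquad\psi_\ell(t):=1-(1+t/\ell)^{-3/2}.
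\end{equation}

Write $[\cdot]_-$ for the part of a Laurent series with negative powers. Equation \eqref{loop} says that
$$2D(z)\sum_\ell w_\ell z^{-\ell-1}=\gamma^2[zD]_--\sum_k\bar q_k[z^{k-1}D]_-.$$
We divide by $D$ and extract the coefficient of $z^{-\ell-1}$. This involves finitely many coefficients of the right-hand side, so it can be done term by term. Since $[z^{k-1}D]_-=z^{k-1}D-\sum_{i+j=k-2}D_jz^i$, we obtain the one-cut formula of \cite{BBG12b,B16} in the form
$$w_\ell=\gamma^2E_\ell-\sum_{i\ge0}m_iE_{\ell+i},\qquad m_i=\sum_{j\ge0}\bar q_{i+j+2}D_j\ge0.$$
Note that $m_i=0$ unless $d\mid i$. As $w_\ell\ge0$, Fatou's lemma gives $\sigma_0:=\gamma^2-\sum_im_i\ge0$. Hence $\sum\sqrt k\,\bar q_k<\infty$, and by \eqref{ratio},
\begin{equation}\label{positive}
\frac{w_\ell}{E_\ell}=\sigma_0+\sum_im_i\Big(1-\frac{E_{\ell+i}}{E_\ell}\Big)=(1+O(1/\ell))\Big(\sigma_0+\sum_k\bar q_k\,e(\ell,k)\Big),
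\end{equation}
where $e(\ell,k)=\sum_{i+j=k-2}D_j\psi_\ell(i)\ge0$. We have $\sum_{j\le t-2}D_j=2c_D\sqrt t+O(1)$ for $t\ge0$, and $\psi_\ell(k)\le3k/(\ell+k)$. Therefore
$$e(\ell,k)=\int_0^k\psi_\ell'(t)\sum_{j\le k-t-2}D_j\,dt=2c_D\int_0^k\psi_\ell'(t)\sqrt{k-t}\,dt+O(\psi_\ell(k))=\frac{2c_Dk^{3/2}+O(k)}{\ell+k}.$$
The last integral is computed by differentiating $((k-t)/(\ell+t))^{3/2}$. With $\sigma=dc_E\sigma_0$, this gives the second estimate in \eqref{w and v} and the upper bound in the first. For the lower bound, note that $e(\ell,k)\ge c_Dk^{3/2}/(\ell+k)$ for $k\ge k_0$. The terms $k<k_0$ of \eqref{def v} are bounded by a multiple of any fixed non-zero term with $k\ge k_0$.

Finally, suppose that $\sum k^{3/2}\bar q_k<\infty$, so that $0<\sum im_i<\infty$. By \eqref{ratio}, \eqref{positive} and dominated convergence, $w_\ell/E_\ell\to\sigma_0$, and $\ell w_\ell/E_\ell\to\frac32\sum im_i$ if $\sigma_0=0$.
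\end{proof}

The second lemma says that the two sides of a long critical ring have nearly the same length.

\begin{lemma}\label{lem ring}
Let $\bar P$ be a polynomial as in the introduction with $\bar P(1,1)=1$, and let $\bar B_{k,\ell}$ be the coefficients of $-\log(1-\bar P)$. There exists $c>0$ such that, for $\ell\ge1$ in the first formula and $k+\ell\ge1$ in the second,
\begin{equation}\label{ring1}
\ell\sum_{k\ge0}\bar B_{k,\ell}=p\mathbf 1_{p\mid\ell}+O(e^{-c\ell}),\qquad \bar B_{k,\ell}\le C\log(1+k+\ell)\,e^{-|k-\ell|/\sqrt{k+\ell}}.
\end{equation}
Consequently, uniformly in $x\ge0$ and $\ell\ge1$,
\begin{equation}\label{ring2}
\sum_{k\ge1}\frac{k^{5/2}\bar B_{k,\ell}}{x+k}=\frac{\ell^{3/2}}{x+\ell}\big(p\mathbf 1_{p\mid\ell}+O(\ell^{-1/3})\big).
\end{equation}
\end{lemma}

\begin{proof}
The first quantity in \eqref{ring1} equals $\sum_\zeta\zeta^{-\ell}$, where $\zeta$ runs over the roots of $1-\bar P(1,\cdot)$. The roots in the closed unit disk are the $p$-th roots of unity, and they are simple. This gives the first estimate.

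Let $\bar h_{i,j}$ be the coefficients of $\bar P$, and let $K=1+\deg\bar P$. By symmetry and $\cosh u\le e^{u^2/2}$,
$$\bar P(e^{\theta-K\theta^2},e^{-\theta-K\theta^2})=\sum_{i,j}\bar h_{i,j}\cosh(\theta(i-j))e^{-K\theta^2(i+j)}\le e^{-\theta^2}\qquad(\theta\in\R).$$
Thus $\bar B_{k,\ell}\le-\log(1-e^{-\theta^2})\,e^{-\theta(k-\ell)+K\theta^2(k+\ell)}$ for $\theta\ne0$, and we take $\theta=\pm(k+\ell)^{-1/2}$.

For \eqref{ring2}, consider the ratio of $k^{5/2}/(x+k)$ to $\ell^{5/2}/(x+\ell)$. It is $1+O(\ell^{-1/3})$ if $|k-\ell|\le\ell^{2/3}$. Otherwise it is at most $(k+\ell)^{5/2}$, while $\bar B_{k,\ell}=O(e^{-c(k+\ell)^{1/6}})$ for some $c>0$.
\end{proof}

\section{Proof of the main results}\label{sec proofs}
Let $\q$ be a solution. Put $\bar P(x,y)=P(\gamma x,\gamma y)$ and $\bar B_{k,\ell}=\gamma^{k+\ell}B_{k,\ell}$, so that \eqref{fixed} becomes
\begin{equation}\label{fixed2}
\bar q_k=\gamma^k\tilde q_k+nk\sum_{\ell\ge0}\bar B_{k,\ell}w_\ell.
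\end{equation}

\subsection{Proof of Theorem \ref{th bounded} using Theorem \ref{th general}}
\begin{proof}[Proof of Theorem \ref{th bounded}]
Fix $t\in(0,1)$. Since $\sum\bar q_k<\infty$ and $w_\ell\ge ct^\ell$ for even $\ell$, the sum of $\bar B_{k,\ell}t^{k+\ell}$ over $k\ge1$ and even $\ell$ is finite by \eqref{fixed2}. By symmetry, we may add the terms with $k=0$. Keeping only the even powers of $\bar P$ in the logarithm, we see that this sum is at least
$$\sum_{m\ge1}\frac1{2m}\cdot\frac{\bar P(t,t)^{2m}+\bar P(t,-t)^{2m}}2.$$
Hence $\bar P(t,t)<1$, and so $\bar P(1,1)\le1$. This argument holds for any $\tq$.

If $\bar P(1,1)<1$, then $\bar B_{k,\ell}$ decays exponentially in $k+\ell$. As $w_\ell\le1$ and $\tq$ is finitely supported, $\bar q_k$ decays exponentially, and the last statement of Lemma \ref{lem WH} applies. If $\bar P(1,1)=1$, we apply Theorem \ref{th general}, in which the intermediate case is impossible.
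\end{proof}

\subsection{Proof of Theorem \ref{th general}}
\begin{proof}[Proof of Theorem \ref{th general}]
Let $v$ be as in \eqref{def v}. It is bounded and non-increasing, and $xv(x)$ is non-decreasing. Set
$$\tilde v(x)=\frac1\pi\sum_{k\ge1}\frac{\sqrt k\,\eta_k}{x+k},\qquad I(x)=\int_0^\infty\frac{v(y)}{x+y}\,dy,\qquad V(x)=\int_0^xv(y)\,dy.$$

\emph{Step 1.} We show that, for some $\delta>0$,
\begin{equation}\label{stieltjes}
\ell^{3/2}w_\ell=v(\ell)(1+O(\ell^{-\delta})),\qquad v(x)=\tilde v(x)+\frac{n_*}{2\pi}I(x)+O(x^{-\delta}v(x))\quad(x\ge1).
\end{equation}
Insert \eqref{fixed2} in \eqref{def v} and use \eqref{ring2}, together with \eqref{ring1} for the term $\ell=0$. For $x\ge1$ we get
\begin{equation}\label{inserted}
v(x)=\sigma+\tilde v(x)+\frac{nd}{2\pi}\sum_{\ell\ge1}\frac{\ell^{3/2}w_\ell}{x+\ell}\big(p\mathbf 1_{p\mid\ell}+O(\ell^{-1/3})\big)+O(1/x),
\end{equation}
where all the terms are non-negative. Let $p'=\operatorname{lcm}(p,d)$. By monotonicity,
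\begin{equation}\label{riemann}
p'\sum_{\ell\in p'\Z_{\ge1}}\frac{v(\ell)}{x+\ell}=I(x)+O(1/x).
\end{equation}
Keep only the large multiples of $p'$ in \eqref{inserted}, and recall that $\ell^{3/2}w_\ell\asymp v(\ell)$ and $1/x=O(v(x))$. We find
\begin{equation}\label{I bound}
I(x)\le Cv(x)\qquad(x\ge1).
\end{equation}
In particular $I$ is finite, which forces $\sigma=0$.

Next, $V(x)\le2xI(x)\le CxV'(x)$. So $x^{-2\epsilon}V(x)$ is non-decreasing on $[1,\infty)$ for some $\epsilon>0$, and
\begin{equation}\label{growth}
V(\sqrt x)/x\le x^{-1-\epsilon}V(x)\le Cx^{-\epsilon}v(x).
\end{equation}
We also have $\sum_{k\le y}k^{3/2}\bar q_k\le Cyv(y)\le CV(y)$. Splitting the following sums at $\sqrt x$, we get, for any $\delta'>0$,
$$\sum_k\frac{k\bar q_k}{x+k}\le Cx^{-1/4}v(x)+C\frac{V(\sqrt x)}x,\qquad\sum_{\ell\ge1}\frac{\ell^{-\delta'}v(\ell)}{x+\ell}\le x^{-\delta'/2}I(x)+\frac{V(\sqrt x)}x.$$
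By \eqref{I bound} and \eqref{growth}, these two sums, and also $1/x$, are $O(x^{-\delta}v(x))$ for some $\delta>0$. The first bound and \eqref{w and v} give the first half of \eqref{stieltjes}. We plug it into \eqref{inserted} and use the second bound and \eqref{riemann}. As $ndp/p'=n_*$, the second half follows, with a smaller $\delta$.

\emph{Step 2.} We pass to logarithmic variables. Let
$$\kappa(s)=\frac1{2\pi\cosh(s/2)},\qquad f(s)=e^{s/2}v(e^s),\qquad\tilde f(s)=e^{s/2}\tilde v(e^s)=\sum_k\eta_k\kappa(s-\log k).$$
Then $e^{s/2}I(e^s)=\pi\,\kappa*f(s)$. With $\lambda=n_*/2$, the estimates \eqref{stieltjes} become $\ell^2w_\ell\sim f(\log\ell)$ and
\begin{equation}\label{conv}
f=\tilde f+\lambda\,\kappa*f+\varepsilon,\qquad|\varepsilon(s)|\le Ce^{-\delta s}f(s)\quad(s\ge0),
\end{equation}
with $\varepsilon$ continuous. We have $f(s+t)\ge e^{-|t|/2}f(s)$, and the same holds for $\tilde f$. Together with \eqref{I bound}, this shows that $\kappa*f\asymp f$ on $\R_+$. On $\R_-$, the function $\kappa*f$ is bounded because $v$ is. We write $\widehat\kappa(z)=\int e^{zs}\kappa(s)ds$, and recall that $\widehat\kappa(z)=1/\cos(\pi z)$ for $|\operatorname{Re}z|<1/2$.

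\emph{Step 3.} We turn \eqref{conv} into a differential equation. Let $\lambda_0=\lambda\wedge1$, and define $b\in[0,1/2)$ by $\cos(\pi b)=\lambda_0$. Write $S(t)=\sinh(bt)/b$, with $S(t)=t$ if $b=0$, and set
$$J(s)=\lambda_0\int_0^\infty S(t)\,\kappa(|s|+t)\,dt.$$
Since $b<1/2$, we have $J\asymp\kappa$. Away from zero, $J''=b^2J+\lambda_0\kappa$, and $J'(0+)=-\lambda_0\widehat\kappa(b)/2=-1/2$. So, in the sense of distributions,
\begin{equation}\label{J}
J''=b^2J+\lambda_0\kappa-\delta_0,\qquad\text{whence}\qquad\widehat J(z)=\frac{\cos(\pi z)-\lambda_0}{(b^2-z^2)\cos(\pi z)}.
\end{equation}
The function $\Phi=J*f$ is therefore positive and $C^2$. It is bounded on $\R_-$, and $\Phi\asymp f$ on $\R_+$. By \eqref{conv} and \eqref{J},
$$-\Phi''+(b^2+\rho)\Phi=\phi,\qquad\text{where}\quad\phi=\tilde f+(\lambda-\lambda_0)\,\kappa*f\ge0,\quad\rho=-\varepsilon/\Phi=O(e^{-\delta s}).$$

\emph{Step 4.} We now use the positivity of $\Phi$ and $\phi$. For $s_0$ large, the equation
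$$u(s)=e^{-bs}+\int_s^\infty S(t-s)\rho(t)u(t)\,dt$$
is a contraction for the norm $\sup_{s\ge s_0}e^{bs}|u(s)|$, because $e^{-bt}S(t)\le t$. Its solution satisfies $u''=(b^2+\rho)u$ and $u(s)\sim e^{-bs}$. Increasing $s_0$, we may assume that $u>0$ on $[s_0,\infty)$. Put
$$H=\Phi/u,\qquad\tau(s)=\int_{s_0}^su(t)^{-2}dt.$$
Then $\tau(s)\sim e^{2bs}/(2b)$ if $b>0$, and $\tau(s)\sim s$ if $b=0$. We have $(u^2H')'=-u\phi\le0$. In other words, $H$ is a concave function of $\tau\in[0,\infty)$. Being positive, it is non-decreasing, so $u^2H'$ decreases to a limit $\beta\ge0$. It follows that
\begin{equation}\label{riesz}
\int_{s_0}^\infty u\phi<\infty,\qquad H(s)=H(s_0)+\beta\tau(s)+\int_{s_0}^\infty\tau(s\wedge t)u(t)\phi(t)\,dt.
\end{equation}
If $\lambda>1$, then $b=0$, $u\to1$ and $\phi\ge c\Phi\ge c'>0$ near infinity, which contradicts \eqref{riesz}. Hence $n_*\le2$, $\lambda_0=\lambda$ and $\phi=\tilde f$. By the expression of $\tilde f$, the finiteness of $\int u\tilde f$ means that $\sum k^{-b}\eta_k<\infty$. Likewise,
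\begin{equation}\label{moment}
\int_{s_0}^\infty\tau u\tilde f<\infty\quad\Longleftrightarrow\quad\sum_k\Lambda(k)\eta_k<\infty.
\end{equation}

Concavity also gives $1\le H(s+t)/H(s)\le\tau(s+t)/\tau(s)$ for $t\ge0$ and $s>s_0$. Since $\Phi$ is bounded on $(-\infty,s_0]$, we deduce that
\begin{equation}\label{dom}
\Phi(s+t)\le C(1+|t|)e^{b|t|}\Phi(s)\qquad(s\ge s_0+1,\ t\in\R).
\end{equation}

\emph{Step 5.} We recover $f$ from $\Phi$. The function
$$\widehat N(z)=\lambda\,\frac{b^2-z^2}{\cos(\pi z)-\lambda}$$
is even and holomorphic for $|\operatorname{Re}z|<2-b$. It decays exponentially as $|\operatorname{Im}z|\to\infty$, uniformly for $|\operatorname{Re}z|\le1$. So it is the transform of a function $N$ with $|N(s)|\le Ce^{-|s|}$. By \eqref{J} we have $N*J=\lambda\kappa$, and \eqref{conv} yields
\begin{equation}\label{recover}
f(s)\sim\tilde f(s)+N*\Phi(s)\qquad(s\to\infty).
\end{equation}
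Note that $\widehat N(\pm b)>0$, and that $\widehat N(0)=2/\pi^2$ if $b=0$. By \eqref{dom} and dominated convergence,
\begin{equation}\label{reg}
\text{if }\ \Phi(s+t)/\Phi(s)\to e^{\pm bt}\ \text{ for all }t,\ \text{ then }\ N*\Phi(s)\sim\widehat N(b)\Phi(s).
\end{equation}

\emph{Step 6.} We distinguish three cases. Since $\tilde f(s+t)\ge e^{-|t|/2}\tilde f(s)$, the finiteness of $\int^\infty e^{\theta t}\tilde f(t)dt$ implies $\tilde f(s)=o(e^{-\theta s})$. In particular, we always have $\tilde f(s)=o(e^{bs})$.

Suppose that $\beta>0$. By \eqref{riesz} and dominated convergence, $H\sim\beta\tau$. So $\Phi(s)\sim C\Lambda(e^s)$ and $\tilde f=o(\Phi)$. By \eqref{recover} and \eqref{reg}, we are in the dense case.

Suppose that $\beta=0$ and that the quantities in \eqref{moment} are finite. Then $H$ has a finite positive limit. So $\Phi(s)\sim Ce^{-bs}$ and $\tilde f=o(\Phi)$, and we are in the dilute case.

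Suppose finally that $\beta=0$ and that the quantities in \eqref{moment} are infinite. Then $H\to\infty$ and $H=o(\tau)$. As $f\asymp uH$, this gives $e^{bs}f(s)\to\infty$ and $f(s)=o(\Lambda(e^s))$. Any bounded range of $t$ contributes $O(1)$ to the integral in \eqref{riesz}, so we may replace $\tau$ and $u$ by their equivalents there. If $b=0$, we obtain
$$\Phi(s)\sim\int_0^\infty(s\wedge t)\tilde f(t)\,dt=\sum_k\eta_k\,(s\wedge\log k)+O(1),$$
because $t\mapsto s\wedge t_+$ is $1$-Lipschitz and $\sum\eta_k<\infty$. Thus $\Phi(s+t)/\Phi(s)\to1$ and $\tilde f=o(\Phi)$. So $f\sim2\Phi/\pi^2$, as required.

If $b>0$, we obtain $\Phi\sim\Phi_0:=\Gamma*\tilde f$, where $\Gamma(s)=e^{-b|s|}/(2b)$. Since $\Phi_0(s+t)\le e^{b|t|}\Phi_0(s)$, dominated convergence and \eqref{dom} give $N*\Phi=N*\Phi_0+o(\Phi)$. By \eqref{recover},
$$f(s)\sim\sum_k\eta_k\,(\kappa+N*\Gamma*\kappa)(s-\log k).$$
On the imaginary axis $\widehat\Gamma(z)=1/(b^2-z^2)$, so the transform of $\kappa+N*\Gamma*\kappa$ is $1/(\cos(\pi z)-\lambda)$. The classical integral
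$$\int_\R e^{i\xi s}\,\frac{\sinh((1-b)s)}{\sinh s}\,ds=\frac{\pi\sin(\pi b)}{\cosh(\pi\xi)-\cos(\pi b)}$$
identifies $(\kappa+N*\Gamma*\kappa)(\log(\ell/k))$ with $G(k,\ell)$. This is the intermediate case.
\end{proof}

\section{Weight sequences}\label{sec weights}
We now prove Theorem \ref{th existence}. In this section all face degrees are even, $D_{2k}=4^{-k}\binom{2k}k\le(\pi k)^{-1/2}$, and $\bar B_{k,\ell}$ denotes the coefficients of $-\log(1-P_0)$. Non-generic criticality means that $t\gamma=1$.

\subsection{Construction of critical weight sequences}
Given $\q$ and a number $\gamma>0$, put
$$z_k=\tfrac12D_{2k}\gamma^{2k}q_{2k},\qquad U(r)=\frac{\gamma^2}4r-\sum_{k\ge1}z_kr^k.$$
By \cite[Sections 3.1 and 3.2]{BBG12}, $\q$ is admissible if and only if the concave function $U$ reaches $1$ on $\R_+$. In that case
\begin{equation}\label{bip}
\omega_\ell:=\gamma^{-2\ell}W^{(2\ell)}=D_{2\ell}\int_0^1r(u)^\ell du,
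\end{equation}
where $r(u)$ is the smallest non-negative root of $U(r)=u$. So $\q$ is admissible with growth rate $\gamma$ exactly when $U(1)=1$ and $U'(1)\ge0$. Then $\mu_k=(k-1)z_k$ and $\mu_\infty=U'(1)$ define a probability measure $\mu$ on $\{2,3,\dots,\infty\}$. Conversely, any such $\mu$ and any $z_1\ge0$ define an admissible sequence, with $\gamma^2/4=\mu_\infty+\sum_{k\ge1}kz_k$. Changing variables in \eqref{bip} gives
$$\omega_\ell=(\cW\mu)_\ell:=\frac{D_{2\ell}}{\ell+1}\sum_{2\le k\le\infty}\frac{\mu_k}{1+\ell/k}.$$
With $t=1/\gamma$, equation \eqref{fixed} in degree $2$ prescribes the value of $z_1$. In the other degrees it reads
\begin{equation}\label{linear}
\mu_k=\tilde\mu_k+n(\cR\omega)_k\quad(2\le k<\infty),\qquad(\cR\omega)_k:=k(k-1)D_{2k}\sum_{\ell\ge0}\bar B_{2k,2\ell}\,\omega_\ell,
\end{equation}
where $\tilde\mu_k=\frac12(k-1)D_{2k}\gamma^{2k}\tilde q_{2k}$. Theorem \ref{th general} gives $\omega_\ell=o(\ell^{-3/2})$, so \eqref{linear} forces $\mu_\infty=0$.

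Let $T=n\cW\cR$. Call \emph{profile with source $\tilde\mu\ge0$} a finite, non-negative, non-zero sequence $\omega$ such that $\omega=\cW\tilde\mu+T\omega$. All its terms are positive. By the above, the profiles with $\omega_0=1$ correspond to the non-generic critical solutions with $\tilde q_2=0$. Every profile is a multiple of such a profile, so it is dense, dilute or intermediate.

\begin{proposition}\label{prop}
The conclusions of the first point of Theorem \ref{th existence} hold for every $n>0$ such that
\begin{align}
nk\sum_{\ell\ge0}\frac{\bar B_{2k,2\ell}}{(2\ell+1)(2\ell+3)}&<\frac1{(2k-3)(2k-1)}&&\text{for all }k\ge2,\label{E1}\\
nk\sum_{\ell\ge1}\bar B_{2k,2\ell}&\le1&&\text{for all }k\ge1.\label{E2}
\end{align}
\end{proposition}

By \eqref{ring1} and symmetry, the two left-hand sides are $O(n/k^2)$ and $O(n)$. So both conditions hold for small $n$, and the first point of Theorem \ref{th existence} follows.

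\begin{proof}
\emph{Step 1. Dilute profiles.} We use as a barrier the example of Budd \cite[Remark 1]{B18}; see also \cite[Section 4.2.1]{Kam24}. In our notation, it states that $\omega^*=\cW\mu^*$, where
$$\omega^*_\ell=\frac3{(2\ell+1)(2\ell+3)},\qquad\mu_k^*=\frac{3(k-1)D_{2k}}{(2k-3)(2k-1)},\qquad\mu^*_\infty=0.$$
Condition \eqref{E1} says that $n(\cR\omega^*)_k<\mu_k^*$ for all $k\ge2$. Let $e_j$ be the unit mass at $j\ge2$. Then $\omega^*\ge T\omega^*+c_j\cW e_j$ for some $c_j>0$, so $\sum_{i\ge0}T^i\cW e_j\le\omega^*/c_j$. This sum is a profile with source $e_j$. It is $O(\ell^{-2})$, hence dilute. Let $\omega^{[j]}$ be its multiple with $\omega_0^{[j]}=1$. Note that $T^i\omega^{[j]}\to0$ pointwise as $i\to\infty$.

\emph{Step 2. The dense profile.} The measures $\mu$ attached to the $\omega^{[j]}$ converge weakly on the compact set $\{2,3,\dots,\infty\}$ along a subsequence. Along it, $\omega^{[j]}$ converges pointwise to some $\omega^{[\infty]}$. Since $\omega^{[j]}\le1$, equation \eqref{linear} passes to the limit, with $\tilde\mu=0$. So $\omega^{[\infty]}$ is a profile with source zero.

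Every profile $\omega$ with source zero is dense. Otherwise it would be dilute, and we would have $\omega=T^i\omega\le CT^i\omega^{[2]}\to0$. Moreover, such an $\omega$ equals $m\omega^{[\infty]}$, where $m=\inf_\ell\omega_\ell/\omega^{[\infty]}_\ell$. Indeed, if $\omega-m\omega^{[\infty]}$ were non-zero, it would be a dense profile. It would then dominate a positive multiple of $\omega^{[\infty]}$, contradicting the definition of $m$.

Now let $\omega$ be a profile with source $ce_2$, $c\ge0$. The sequence $T^i\omega$ decreases to a fixed point of $T$, and $\omega=c\sum_iT^i\cW e_2+\lim_iT^i\omega$. Hence the normalised profiles of this type are exactly
$$\theta\omega^{[2]}+(1-\theta)\omega^{[\infty]},\qquad\theta\in[0,1].$$
They are dense for $\theta<1$ and dilute for $\theta=1$. The quantity $t^{-2}=\gamma^2$ is affine in $\theta$, and $gt^{-4}=16\tilde\mu_2/3$ is a positive multiple of $\theta$.

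\emph{Step 3. An intermediate profile.} The numbers $M_j=\sup_\ell\omega_\ell^{[j]}/\omega_\ell^{[2]}$ are unbounded, since $\omega^{[\infty]}$ is dense. Choose probability weights $(\theta_j)_{j\ge2}$ such that $\theta_jM_j$ is unbounded. The profile $\omega=\sum\theta_j\omega^{[j]}$ is then not dilute. As $T^i\omega\to0$, it dominates no positive multiple of $\omega^{[\infty]}$, so it is not dense either.

\emph{Step 4. These solutions are gaskets.} It remains to show that, for any non-generic critical solution $\q$, the model is admissible and $\q$ is the weight sequence of its gasket. For rigid loops this is Theorem 1 of \cite{B18}, which is proved there by peeling. We use Hilbert's inequality instead.

Iterating the right-hand side of \eqref{fixed}, starting from $\tq$, counts the configurations of bounded nesting depth. The iterates stay below $\q$. So the model is admissible, and its gasket weights satisfy $\q^\circ\le\q$. Define $z^\circ$, $U^\circ$ and $\omega^\circ$ from $\q^\circ$, with the same $\gamma$ as for $\q$. Let $y=z-z^\circ$, which is non-negative and square-summable. The function $U^\circ$ is concave with $U^\circ(1)\ge1$. So \eqref{bip} gives, for $\ell\ge1$,
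$$\omega^\circ_\ell=\ell D_{2\ell}\int_0^1(1-U^\circ(r))_+\,r^{\ell-1}dr,\qquad\omega_\ell=\ell D_{2\ell}\int_0^1(1-U(r))\,r^{\ell-1}dr.$$
Therefore $\omega_\ell-\omega_\ell^\circ\le\ell D_{2\ell}(\mathcal Hy)_\ell$, where $(\mathcal Hy)_\ell=\sum_{j\ge1}y_j/(\ell+j)$. Subtracting the equations \eqref{fixed} for $\q$ and $\q^\circ$, we get
$$y_k\le\frac1\pi\sum_{\ell\ge1}n\sqrt{k\ell}\,\bar B_{2k,2\ell}\,(\mathcal Hy)_\ell\qquad(k\ge1).$$
By \eqref{E2} and the Schur test with the vector $(\ell^{-1/2})$, the symmetric matrix $(n\sqrt{k\ell}\,\bar B_{2k,2\ell})$ has norm at most $1$. Thus $\|y\|_2\le\|\mathcal Hy\|_2/\pi$. But Hilbert's inequality \cite[Theorem 315]{HLP52} gives $\|\mathcal Hy\|_2<\pi\|y\|_2$ unless $y=0$. Hence $\q^\circ=\q$.
\end{proof}

\subsection{Examples}
We prove the second point of Theorem \ref{th existence}. Let $P_0=h_1xy+h_2(x^2+y^2)$ with $h_1+2h_2=1$.

\subsubsection{From rigid to isotropic quadrangulations}
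Assume that $h_2\le h_1$, that is $h_2\le1/3$. This includes the isotropic model $h_1=h_2$, in which all the ways of crossing a quadrangle have the same weight. We check \eqref{E1} and \eqref{E2} for $n=2$, which implies them for all $n\le2$. If $h_2=0$ they are clear, as $2k\bar B_{2k,2\ell}=\mathbf 1_{k=\ell}$.

Let $h_2>0$. For $y\in[-1,1]$, the roots of $P_0(\cdot,y)=1$ are $x(y)\ge1$ and $-x(-y)$. Therefore
\begin{equation}\label{quad}
2k\sum_{\ell\ge0}\bar B_{2k,2\ell}\,y^{2\ell}=x(y)^{-2k}+x(-y)^{-2k}.
\end{equation}
We have $x(1)=1$, $x(0)=h_2^{-1/2}$ and $x(-1)=(1-h_2)/h_2$. So the left-hand side of \eqref{E2} equals
$$1+\Big(\frac{h_2}{1-h_2}\Big)^{2k}-2h_2^k,$$
which is at most $1$ because $h_2\le(1-h_2)^2$.

For \eqref{E1}, a direct expansion shows that, on the ellipse $P_0(x,y)=1$,
$$(x^2-1)\,\partial_yP_0-(1-y^2)\,\partial_xP_0=(h_1-h_2)(x+y)(x-y)^2.$$
At $x=x(y)$ the right-hand side is non-negative and $\partial_xP_0>0$. Hence $1-y^2\le-(x(y)^2-1)\,x'(y)$. We integrate \eqref{quad} against $\frac12(1-y^2)$ over $[0,1]$. The left-hand side of \eqref{E1} is then
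$$\frac12\int_{-1}^1x(y)^{-2k}(1-y^2)\,dy\le\frac12\int_1^{x(-1)}x^{-2k}(x^2-1)\,dx<\frac12\int_1^\infty x^{-2k}(x^2-1)\,dx=\frac1{(2k-3)(2k-1)}.$$
By Proposition \ref{prop}, we can take $n_0=2$.

\subsubsection{Nearly twisting quadrangulations}
Fix $n>1$, and suppose that there are non-generic critical solutions along a sequence of parameters with $h_1\to0$. Along a subsequence, the associated measures converge weakly on $\{2,3,\dots,\infty\}$ to some $\mu$, and the sequences $\omega$ converge pointwise to $\cW\mu$. Each coefficient $\bar B_{k,\ell}$ is continuous in $h_1$. By \eqref{linear} and Fatou's lemma, $\mu_k\ge n(\cR\cW\mu)_k$ for all finite $k\ge2$, where $\cR$ now refers to $P_0=(x^2+y^2)/2$.

Thus \eqref{linear} holds for this polynomial with some $\tilde\mu\ge0$. We obtain a non-generic critical solution with $p=d=2$, so that $n_*=2n>2$. This contradicts Theorem \ref{th general}, and completes the proof of Theorem \ref{th existence}.

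\end{document}
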